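\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathbb M}
\newcommand{\bE}{\mathbf E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ent}{\operatorname{Ent}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\allowdisplaybreaks

\title[Non-gradient lattice gases in dynamic environments]{Hydrodynamic limit for non-gradient lattice gases in a dynamic random environment}
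\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a \emph{quenched hydrodynamic limit} for speed-change exclusion processes whose jump rates are modulated by an environment that is stationary and ergodic in space and time. No gradient condition, duality or mixing is assumed, and the rates may vanish for long stretches of time. In particular, subcritical dynamical percolation is covered. The limit is a nonlinear diffusion equation. Its matrix is determined by a parabolic cell problem on the finite subsets of $\Z^d$, in which the macroscopic density is a frozen parameter. The proof transfers to the Kolmogorov equation of the particle system a two-scale argument of Akagi and Oka for porous medium and fast diffusion equations. An explicit example shows that the effects of the medium and of the interaction no longer factorize when the medium moves, even for a gradient model.
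\end{abstract}

\maketitle

\section{Introduction and main results}

A \emph{hydrodynamic limit} is a law of large numbers which turns the random motion of many interacting particles into a partial differential equation for their density. When the particles move in a disordered medium, it is also a \emph{homogenization} result, since the medium and the interaction have to be averaged together.

A standard example is the \emph{speed-change exclusion process}. A configuration is an element $\eta$ of $\{0,1\}^{\Z^d}$. For a bond $b=(x,i)$, that is, $b=\{x,x+e_i\}$, let $\eta^b$ be obtained by exchanging $\eta_x$ and $\eta_{x+e_i}$, and put $\nabla_bF(\eta)=F(\eta^b)-F(\eta)$. The generator is $\sum_bc_b(\eta)\nabla_b$, with local rates $c_b$. Under diffusive scaling one expects the density to solve
\begin{equation}\label{pde}
\partial_tu=\dv\big(D(u)\nabla u\big).
\end{equation}
The model is called \emph{gradient} if the current $c_b(\eta)(\eta_x-\eta_{x+e_i})$ is a discrete gradient of local functions. Such models are handled by the entropy method \cite{GPV}. The others require the \emph{non-gradient method} of Varadhan \cite{Va} and Quastel \cite{Q92}, which gives $D$ by a variational formula (see \cite{FUY,VY,KL}).

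For \emph{static} media the theory is well developed. Site disorder is treated in \cite{FM,Q06}. Gradient models among inhomogeneous or random conductances are treated in \cite{GJ,Fa,FL}. There the limit factorizes: the medium contributes a linear operator and the interaction a scalar nonlinearity. Funaki, Gu and Wang \cite{FGW} obtain rates of convergence for the non-gradient process with uniformly positive rates and discuss an extension to static bond disorder.

The corresponding question for \emph{dynamic} media was raised by Redig, Saada and Sau \cite{RSS}. They answered it for the symmetric simple exclusion process, whose rates do not depend on $\eta$. Self-duality reduces that case to a single random walk, and the limit equation is linear. To our knowledge, the question has remained open for rates which depend on the configuration, even for gradient models in uniformly elliptic, time-periodic media. Such systems are not self-dual, and the time dependence destroys the variational structure behind the non-gradient method. If the rates can vanish, then the dynamics frozen at a given time need not even be irreducible.

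On the side of partial differential equations, Akagi and Oka \cite{AO} homogenized
\[
\partial_tu_\e=\dv\big(a(\tfrac x\e,\tfrac t{\e^2})\nabla|u_\e|^{p-1}u_\e\big).
\]
They take a two-scale limit of the gradient and test the equation with $\e$ times an oscillating function. This produces a \emph{linear parabolic} cell problem. A chain rule between correctors \cite[Lemma 5.4]{AO} shows that the macroscopic solution enters it as a \emph{frozen parameter}. The corrector is then identified by an energy identity from which the time derivative drops out. We carry out these three steps for the forward Kolmogorov equation of the lattice gas, with the pair (environment, configuration) as the microscopic variable. This settles the question above for the following class of models.

Let $(\Omega,\mathcal F,\P)$ be a standard probability space with a jointly measurable, measure-preserving and ergodic action $(\theta_{x,s})$ of $\Z^d\times\R$, $d\ge1$. Let $c_i:\Omega\times\{0,1\}^{\Z^d}\to[0,1]$, $i=1,\dots,d$, be measurable, and set
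\[
a_i(\omega)=\min_\eta c_i(\omega,\eta),\qquad
\sigma_i(\omega)=\inf\Big\{t>0:\int_{-t}^0a_i(\theta_{0,s}\omega)\,ds\ge1\Big\}.
\]
Thus $\sigma_i\ge1$ is the time that the bond needed to collect one unit of activity. We assume:
\begin{itemize}
\item[(A1)] for some $r\ge1$, $c_i(\omega,\eta)$ depends on $\eta$ only through the $\eta_z$ with $|z|_\infty\le r$, $z\neq0,e_i$;
\item[(A2)] $c_i(\omega,\eta)\le\kappa a_i(\omega)$ for some constant $\kappa$;
\item[(A3)] $\E[\sigma_i^m]<\infty$ for some $m>d+2$.
\end{itemize}
For $b=(x,i)$ put $c_b(s,\eta)=c_i(\theta_{x,s}\omega,\tau_x\eta)$, where $(\tau_x\eta)_z=\eta_{x+z}$. Identify the discrete torus $\T_N^d$ with $\{0,\dots,N-1\}^d$ and extend its configurations periodically. For fixed $\omega$, let $\eta^N(t)$ be the Markov process on $\{0,1\}^{\T^d_N}$ with generator $N^2L_{N^2t}$, and let $\pi^N_t$ be its empirical measure on $\T^d=\R^d/\Z^d$:
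\[
L_s=\sum_{x\in\T_N^d}\sum_{i=1}^dc_{(x,i)}(s,\cdot)\nabla_{(x,i)},\qquad
\pi_t^N=N^{-d}\sum_x\eta_x^N(t)\,\delta_{x/N}.
\]

We now describe the cell problem. Let $\mathcal S$ be the family of finite subsets of $\Z^d$ and $\cH=\ell^2(\mathcal S)$. Write $A^b$ for the image of $A$ under the transposition of the endpoints of $b$, and $\nabla_bh(A)=h(A^b)-h(A)$. For $\rho\in[0,1]$ and $\chi=\rho(1-\rho)$, the operators
\[
(\mathsf n^\rho_zh)(A)=\begin{cases}
\rho\,h(A)+\sqrt\chi\,h(A\cup\{z\})&\text{if }z\notin A,\\
(1-\rho)h(A)+\sqrt\chi\,h(A\setminus\{z\})&\text{if }z\in A
\end{cases}
\]
are commuting orthogonal projections of $\cH$. Let $c_b^\rho(s)$ be the operator obtained by substituting $\mathsf n_z^\rho$ for $\eta_z$ in $c_b(s,\eta)$. For $0<\rho<1$ it represents multiplication by $c_b$ in the Fourier--Walsh basis (see \S\ref{Ss:fourier}).

A \emph{stationary field} $g$ consists of measurable maps $g_i:\Omega\to\cH$ with $g_i(A^{(0,i)})=-g_i(A)$. We write
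\[
g_{(x,i)}(s,A)=g_i(\theta_{x,s}\omega,A-x),\qquad [g]=\big(\E[g_i(\{0\})]\big)_{i=1}^d\in\R^d .
\]
Note that $g_b(s,A)=0$ unless $b$ meets $A$. Fix $\alpha>2$ such that $\gamma:=m/\alpha>(d+2)/2$, and set
\[
W_i=a_i+\sigma_i^{-\alpha},\qquad\text{so that}\quad W_i\le2,\quad\E[W_i^{-\gamma}]<\infty .
\]
Let $\cG$ be the Hilbert space of stationary fields with $\|g\|_\cG^2=\sum_i\E[W_i\|g_i\|^2]<\infty$. For $g\in\cG$ we have $\E\|g_i\|\le C\|g\|_\cG$.

\begin{defi}[Solution of the cell problem]\label{D:cell}
Let $\rho\in[0,1]$ and $p\in\R^d$. A field $g\in\cG$ \emph{solves the cell problem} with density $\rho$ and slope $p$ if
\begin{itemize}
\item[(i)] $[g]=p$;
\item[(ii)] for a.e.\ $\omega$ there is $\Phi:\R\times\mathcal S\to\R$, locally absolutely continuous in $s$, such that
\begin{equation}\label{cell}
\nabla_b\Phi=g_b\ \text{ for all }b,\qquad\partial_s\Phi=\sum_bc_b^\rho g_b\qquad\text{for a.e.\ }s\in\R .
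\end{equation}
\end{itemize}
\end{defi}

\begin{thm}[Well-posedness of the cell problem]\label{T:cell}
Assume {\rm(A1)--(A3)}. For every $\rho\in[0,1]$ and $p\in\R^d$ the cell problem has a unique solution $g$. The matrix defined by
\begin{equation}\label{D}
D(\rho)p=[c^\rho g]
\end{equation}
is continuous in $\rho\in[0,1]$. Moreover, there is $\lambda>0$ such that $\lambda|p|^2\le p\cdot D(\rho)p$ and $|D(\rho)p|\le|p|$ for all $\rho$ and $p$.
\end{thm}

By a \emph{weak solution} of \eqref{pde} we mean a function $u\in L^2(0,T;H^1(\T^d))\cap W^{1,2}(0,T;H^{-1}(\T^d))$ with values in $[0,1]$ which satisfies \eqref{pde} in the sense of distributions. Our main result is the following.

\begin{thm}[Quenched hydrodynamic limit]\label{T:main}
Assume {\rm(A1)--(A3)}. There is a set $\Omega_0$ of full measure with the following property. Let $\omega\in\Omega_0$, let $u^0:\T^d\to[0,1]$ be measurable, and suppose that $\pi_0^N\to u^0(y)\,dy$ weakly, in probability. Then, for every $T>0$, equation \eqref{pde} with the matrix \eqref{D} has a unique weak solution $u$ with $u(0)=u^0$, and for every $G\in C(\T^d)$,
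\[
\sup_{0\le t\le T}\Big|\langle\pi_t^N,G\rangle-\int_{\T^d}G(y)u(y,t)\,dy\Big|\to0\quad\text{in probability as }N\to\infty .
\]
\end{thm}

\begin{rmk}[Scope of the result]
\begin{enumerate}
\item[(i)] All stationary ergodic rates which satisfy (A1) and are bounded away from zero are covered. The environment need not be Markovian, mixing, reversible or continuous in time.
\item[(ii)] In \emph{dynamical percolation} the bonds open and close independently at constant positive rates. Multiply any positive local rates as in (A1) by the indicator that the bond is open. Then $\sigma_i$ has exponential tails and Theorem \ref{T:main} applies, even when all open clusters are finite. The same holds for time-periodic schedules which open only a set of disjoint bonds at a time, provided that every bond is opened in each period.
\item[(iii)] The theorem gives no rate of convergence, and we do not claim that the exponent in (A3) is optimal. For comparison, the quenched invariance principle of \cite{BR} for one walker assumes a moment of order larger than $4d$ of the analogous forward waiting time.
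\end{enumerate}
\end{rmk}

In \cite{AO} the homogenized matrix depends on the solution precisely at the critical scale. The next proposition exhibits the same effect for particles.

\begin{prop}[Qualitative properties of $D$]\label{P:D}
\begin{enumerate}
\item[(i)] $D(0)$ and $D(1)$ are the matrices of the one-particle cell problem for the conductances $c_b(s,\mathbf 0)$ and $c_b(s,\mathbf 1)$, where $\mathbf 0$ and $\mathbf 1$ are the empty and the full configuration.
\item[(ii)] Let $d=1$ and $c_1(\omega,\eta)=w(\omega)(1+\eta_{-1}+\eta_2)/3$, with $0\le w\le1$ and {\rm(A3)}. If $w$ does not depend on time, then $D(\rho)=(1+2\rho)/(3\,\E[1/w])$. If instead even and odd bonds are opened alternately for unit times, then
\[
D(0)=\tfrac12\tanh\tfrac13,\qquad D(1)=\tfrac12\tanh1,
\]
so that $D(\rho)$ is not a multiple of $1+2\rho$.
\end{enumerate}
\end{prop}

Besides \cite{AO}, the proofs use several known ideas. Two-scale convergence along a fixed realization is due to Zhikov and Piatnitski \cite{ZP}. The entropy and moving-particle estimates come from \cite{GPV,KL}, the expansion by degree is used as in \cite{LY}, and resolvent approximations of space-time correctors appear in \cite{LOY}. Weights that remember the activity of a bond were introduced for one walker by Mourrat and Otto \cite{MO}; see also \cite{BR}. Lemma \ref{L:bdd} is a many-particle, entropic version of their estimate. Varadhan's characterization of closed forms is replaced here by a div--curl lemma in the spirit of Murat and Tartar (Proposition \ref{P:dc}). Its proof rests on a multiscale Poincar\'e argument, a device developed in \cite{AKM} and adapted to exclusion in \cite{FGW}.

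\bigskip\noindent
{\bf Structure of the paper.} Section \ref{S:pre} collects elementary tools. Section \ref{S:wp} contains the div--curl lemma, the proof of Theorem \ref{T:cell} and uniqueness for \eqref{pde}. The estimates for the particle system are derived in Section \ref{S:est}. Theorem \ref{T:main} is proved in Section \ref{S:pf} and Proposition \ref{P:D} in Section \ref{S:D}. A Poincar\'e inequality is deferred to the appendix.

\medskip\noindent
{\bf Notation.}
\begin{itemize}
\item $(\cdot,\cdot)$ and $\|\cdot\|$ are the inner product and the norm of $\cH$, and $\fint$ denotes an average.
\item $\nu_\rho$ is the Bernoulli product measure of density $\rho$, and $\langle\cdot\rangle_\rho$ is its expectation. We write $F^b(\eta)=F(\eta^b)$.
\item $\E$ refers to the environment, and $\bE$ to the particle system in a fixed environment.
\item For $b=(x,i)$, $a_b(s)=a_i(\theta_{x,s}\omega)$, and likewise for $\sigma_b$ and $W_b$.
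\item $b'\sim b$ means that the $\ell^\infty$-distance between $b$ and $b'$ is at most $r$. In particular $b\sim b$.
\item The value of a constant $C$ may change at each occurrence.
\end{itemize}

\section{Preliminaries}\label{S:pre}

\subsection{Ergodic averages}
We use the multiparameter ergodic theorem for increasing boxes (see \cite[Chapter 6]{Kr}) in the following form. If $\beta\in L^1(\P)$, then for a.e.\ $\omega$,
\begin{equation}\label{erg}
\lim_{N\to\infty}\int_\R N^{-d}\sum_{x\in\Z^d}G(\tfrac xN,t)\,\beta(\theta_{x,N^2t}\omega)\,dt=\E[\beta]\int_{\R^{d+1}}G
\end{equation}
for every $G$ which is continuous on a compact box and vanishes outside it.

\subsection{Fourier--Walsh expansion}\label{Ss:fourier}
For $0<\rho<1$ the functions $\Psi_A=\prod_{z\in A}(\eta_z-\rho)/\sqrt\chi$, $A\in\mathcal S$, form an orthonormal basis of $L^2(\nu_\rho)$. Put $\hat F(A)=\langle F\Psi_A\rangle_\rho$. Then
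\[
\nabla_b\Psi_A=\Psi_{A^b}-\Psi_A,\qquad\widehat{\nabla_bF}=\nabla_b\hat F,\qquad\widehat{\eta_zF}=\mathsf n_z^\rho\hat F,\qquad\widehat{c_bF}=c_b^\rho\hat F .
\]
For all $\rho\in[0,1]$, the operator $c_b^\rho$ is symmetric and $a_b\le c_b^\rho\le\min\{1,\kappa a_b\}$. It commutes with $\nabla_b$, and with $\nabla_{b'}$ if $b'\not\sim b$. It is norm-continuous in $\rho$, uniformly in $\omega$. In particular, if $g\in\cG$, then $j=c^\rho g$ is a stationary field and
\begin{equation}\label{flux}
\|j_i\|^2+\|j_i\|\,\|g_i\|\le CW_i\|g_i\|^2 .
\end{equation}
The operator $\nabla_b$ is symmetric, and $\nabla_bh=-2h$ whenever $h(A^b)=-h(A)$.

\begin{lem}[Existence of a potential]\label{L:pot}
Let $g\in\cG$ and $j=c^\rho g$. Condition {\rm(ii)} of Definition \ref{D:cell} holds if and only if, almost surely,
\begin{gather}
\sum_{k=1}^lg_{b_k}(0,A_{k-1})=0\quad\text{whenever }A_k=A_{k-1}^{b_k}\text{ for }1\le k\le l\text{ and }A_l=A_0,\label{closed}\\
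\partial_sg_b(s,A)=\sum_{b'}\big(j_{b'}(s,A^b)-j_{b'}(s,A)\big)\quad\text{in }\cD'(\R),\text{ for all }b\text{ and }A.\label{geq}
\end{gather}
\end{lem}

\begin{proof}
Necessity follows from \eqref{cell} and stationarity. Conversely, by \eqref{geq} each $g_b(\cdot,A)$ has a locally absolutely continuous version, and these versions satisfy \eqref{closed} at all times. For each $n$ choose one set $A_0$ with $n$ elements and put $\Phi(s,A_0)=\int_0^s\sum_bj_b(s',A_0)\,ds'$. Any other set with $n$ elements is joined to $A_0$ by exchanges, and we define $\Phi$ on it by summing $g$ along the way. By \eqref{closed} the result does not depend on the path. Summing \eqref{geq} along the path gives \eqref{cell}.
\end{proof}

\subsection{Bonds with memory}
Let $\mathsf k(v)=\max\{1,v\}^{1-\alpha}$. This function is integrable on $(0,\infty)$.

\begin{lem}\label{L:mem}
Let $\sigma\ge1$ and $I=[s-\sigma,s]$. Let $a,Y,\cD\ge0$ be functions on $I$, with $Y$ absolutely continuous and
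\[
\int_Ia=1,\qquad aY\le\cD,\qquad Y'\le C_0\big(\sqrt{\cD Y}+\cD\big).
\]
Then $\sigma^{-\alpha}Y(s)\le C\int_I\mathsf k(s-s')\cD(s')\,ds'$, where $C$ depends only on $C_0$.
\end{lem}

\begin{proof}
We have $Y'\le Y/\sigma+C\sigma\cD$. Hence $Y(s)\le eY(s')+C\sigma\int_I\cD$ for $s'\in I$. Multiplying by $a(s')$ and integrating, we get $Y(s)\le C\sigma\int_I\cD$. Finally, $\sigma^{1-\alpha}\le\mathsf k(s-s')$ for $s'\in I$.
\end{proof}

\section{Well-posedness}\label{S:wp}

For $p\in\R^d$ let $\Phi^p(\{x\})=p\cdot x$, and let $\Phi^p=0$ on all other sets. Its gradient is the stationary field $g_i^p=p_i(1_{\{0\}}-1_{\{e_i\}})$. We have $[g^p]=p$ and $\sum_i\E(g_i^p,j_i)=2p\cdot[j]$ for every integrable stationary field $j$.

\subsection{A div--curl lemma}
In periodic homogenization the time derivative drops out of the energy identity by periodicity. Here $\Phi$ is not stationary, and its gradient is square integrable only with a weight. The next proposition shows that the same cancellation still occurs.

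\begin{prop}[Div--curl lemma]\label{P:dc}
Let $g\in\cG$ and let $j$ be a stationary field with $\E[\|j_i\|^2+\|j_i\|\|g_i\|]<\infty$. Suppose that for a.e.\ $\omega$ there is $\Phi$, locally absolutely continuous in $s$, with $\nabla_b\Phi=g_b$ and $\partial_s\Phi=\sum_bj_b$. Then
\[
\sum_i\E(g_i,j_i)=2\,[g]\cdot[j].
\]
\end{prop}

\begin{proof}
Subtracting $\Phi^{[g]}$ from $\Phi$, we may assume that $[g]=0$. By Fubini's theorem it suffices to show, for each $n\ge1$, that
\begin{equation}\label{dcn}
\sum_i\E\sum_{|A|=n}g_i(A)j_i(A)=0 .
\end{equation}
From now on all sets $A$ have $n$ elements, $\omega$ is typical, and constants may depend on $n$ and $\omega$. Put $|g|=\sum_b|g_b|$ and $|j|=\sum_b|j_b|$. At each $(s,A)$ these sums have at most $2dn$ nonzero terms.

\emph{Step 1: a multiscale estimate.} Let $R$ be a large power of $2$ and $\Lambda=\{0,\dots,R-1\}^d$. For dyadic $1\le\ell\le R$, tile $\Lambda$ by cubes of side $\ell$, and tile $[0,R^2)$ by intervals of length $\ell^2$. An \emph{$\ell$-cell} is a nonempty set $P=I\times\cC$, where $I$ is one of the intervals and $\cC$ consists of all $A\subset\Lambda$ with a prescribed number of points in each cube. We use the product of Lebesgue measure and counting measure. Since $(l/k)^k\le\binom lk\le l^k$ for $1\le k\le l$, every $\ell$-cell has measure comparable to $\ell^{dn+2}$.

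There is only one $R$-cell, which we call $P_R$, and $\|\cdot\|_2$ denotes the norm of $L^2(P_R)$. Let $\Phi_\ell$ be equal, on each $\ell$-cell, to the mean of $\Phi$ over that cell. Lemma \ref{L:poi} in the appendix gives
\begin{equation}\label{poi}
\fint_P|\Phi-\Phi_\ell|\le C\ell\fint_P(|g|+|j|)\quad\text{for every $\ell$-cell }P .
\end{equation}

Put $V(s,x)=\sum_{b\ni x}W_b(s)^{-1}$. By \eqref{erg}, the mean of $V^\gamma$ over $[0,R^2)\times\Lambda$ is bounded. By H\"older's inequality, the mean of $V$ over the product of an interval and a cube of the tiling is therefore at most $C(R/\ell)^{(d+2)/\gamma}$. Under the uniform measure on $\cC$, all sites of a cube are equally likely to be occupied. Hence
\[
\Big(\fint_P|g|\Big)^2\le\fint_P\sum_{x\in A}V(s,x)\,\fint_P\sum_bW_bg_b^2\le C\Big(\frac R\ell\Big)^{(d+2)/\gamma}\fint_P\sum_bW_bg_b^2 .
\]
Again by \eqref{erg},
\begin{equation}\label{tot}
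\int_{P_R}\Big(\sum_bW_bg_b^2+|j|^2\Big)\le C\int_0^{R^2}\sum_{b\cap\Lambda\ne\emptyset}\big(W_b\|g_b\|^2+\|j_b\|^2\big)\,ds\le CR^{d+2}.
\end{equation}
On an $\ell$-cell $P$ with $\ell\ge2$ we have $|\Phi_{\ell/2}-\Phi_\ell|\le C\fint_P|\Phi-\Phi_\ell|$, because its subcells have comparable measure. Set $\delta=1-(d+2)/(2\gamma)>0$. The preceding estimates yield
\[
\|\Phi_{\ell/2}-\Phi_\ell\|_2\le C(\ell/R)^\delta R^{(d+4)/2}.
\]
Moreover, $\|\Phi-\Phi_1\|_2\le\|\,|j|\,\|_2\le CR^{(d+2)/2}$. Summing over scales, we obtain
\begin{equation}\label{multi}
\|\Phi-\Phi_\ell\|_2\le C(\ell/R)^\delta R^{(d+4)/2}.
\end{equation}

\emph{Step 2: sublinearity.} We claim that $v:=\Phi-\Phi_R$ satisfies
\begin{equation}\label{sub}
\|v\|_2=o(R^{(d+4)/2}).
\end{equation}
First let $n\ge2$. A given bond meets at most $C_L$ sets $A$ of diameter at most $L$, and at most $CR^{d(n-1)}$ subsets $A$ of $\Lambda$. Thus
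\[
\sum_{A\subset\Lambda}|g_b(A)|\le C_L\|g_b\|+CR^{d(n-1)/2}\|g_b1_{\{\operatorname{diam}A>L\}}\| ,
\]
and similarly for $j$. Apply \eqref{erg} and then let $L\to\infty$. This gives $\fint_{P_R}(|g|+|j|)=o(R^{-d(n-1)/2})$. If the ratio $R/\ell$ is kept fixed, it follows from \eqref{poi} that
\[
\|\Phi_\ell-\Phi_R\|_2\le C_{R/\ell}\,R^{(dn+2)/2}\fint_{P_R}|v|=o(R^{(d+4)/2}).
\]
Together with \eqref{multi}, this proves \eqref{sub}.

Now let $n=1$. By \eqref{multi}, the functions $v_R(y,t)=R^{-1}v(R^2t,\{\lfloor Ry\rfloor\})$ are precompact in $L^2((0,1)^{d+1})$. The spatial difference quotients of $v_R$ are $g_i(\theta_{x,R^2t}\omega,\{0\})$, with $x=\lfloor Ry\rfloor$. Its time derivative is the discrete divergence of $j_i(\theta_{x,R^2t}\omega,\{0\})$. By \eqref{erg}, these two fields converge as distributions to the constants $[g]=0$ and $[j]$. Every limit of $(v_R)$ is therefore constant. It has mean zero, so it vanishes, and \eqref{sub} follows.

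\emph{Step 3: conclusion.} Take nonnegative, nonzero $\vartheta\in C_c^\infty(0,1)$ and $\varphi\in C_c^\infty((0,1)^d)$. Put $\phi(s,A)=\vartheta(s/R^2)\prod_{x\in A}\varphi(x/R)$. Multiply $\partial_sv=\sum_bj_b$ by $v\phi$ and use $j_b=-\frac12\nabla_bj_b$. We get
\[
\int\sum_{b,A}j_bg_b\,\phi\,ds=\int\sum_Av^2\,\partial_s\phi\,ds-\int\sum_{b,A}j_b(A)\,v(A^b)\,\nabla_b\phi(A)\,ds .
\]
The right-hand side is bounded by $CR^{-2}\|v\|_2^2+CR^{-1}\|\,|j|\,\|_2\|v\|_2$. This is $o(R^{d+2})$ by \eqref{tot} and \eqref{sub}.

Divide the left-hand side by $R^{d+2}$. For sets of diameter at most $L$ which meet $b=(x,i)$, we may replace $\phi$ by $\vartheta(s/R^2)\varphi(x/R)^n$ and apply \eqref{erg}. In the limit, the other sets contribute at most $C\sum_i\E[\|g_i\|\|j_i1_{\{\operatorname{diam}A>L\}}\|]$, which tends to zero as $L\to\infty$. So the limit is $\int\vartheta\int\varphi^n$ times the left-hand side of \eqref{dcn}. This proves \eqref{dcn}.
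\end{proof}

\subsection{Proof of Theorem \ref{T:cell}}
\emph{Uniqueness.} By \eqref{flux} and Proposition \ref{P:dc}, every solution satisfies
\begin{equation}\label{energy}
\sum_i\E(c_i^\rho g_i,g_i)=2\,p\cdot[c^\rho g].
\end{equation}
If $p=0$, then $c_b^\rho g_b=0$, and $g_b$ is constant in $s$ by \eqref{cell}. Since $a_b(s)\|g_b\|^2=0$ for a.e.\ $s$ and $\sigma_b<\infty$, we conclude that $g=0$.

\emph{Approximation.} Let $M\ge1$ and $\e=1/M$, and let $\Pi$ be the projection of $\cH$ onto the sets with at most $M$ elements. Let $\mathcal V$ be the Hilbert space of functions $z(\omega,A)$, $1\le|A|\le M$, such that
\[
z(\theta_{x,0}\omega,A)=z(\omega,A+x),\qquad\|z\|_{\mathcal V}^2=\E\sum_{A\ni0}\frac{z(A)^2}{|A|}<\infty .
\]
The map $z\mapsto\nabla z=(\nabla_{(0,i)}z)_i$ is bounded from $\mathcal V$ into the square integrable stationary fields. If $h=\Pi h$ is such a field, then $\sum_b|h_b|$ and $\dv h:=\sum_bh_b$ belong to $\mathcal V$. Shifting each bond to the origin, and using that $A$ has $|A|$ translates containing $0$, we find
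\[
(z,\dv h)_{\mathcal V}=\sum_i\E\sum_Az(A)h_i(A)=-\tfrac12\sum_i\E(\nabla_{(0,i)}z,h_i).
\]
Hence $-\dv\Pi c^\rho\nabla$ is bounded, symmetric and nonnegative on $\mathcal V$. The time shifts form a strongly continuous unitary group on $\mathcal V$, whose generator $\partial_s$ is skew-adjoint. Therefore
\begin{equation}\label{gal}
\e z+\partial_sz=\dv\Pi c^\rho g,\qquad g:=g^p+\nabla z,
\end{equation}
has a solution $z$ in the domain of $\partial_s$. By stationarity, $[g]=p$. Testing \eqref{gal} with $z$, we obtain
\[
\mathcal E:=\sum_i\E(c_i^\rho g_i,g_i)\le\sum_i\E(c_i^\rho g_i,g_i^p)=2p\cdot[c^\rho g],
\]
and so $\mathcal E\le2|p|^2$.

\emph{A uniform bound.} Almost surely, $s\mapsto g_b(s)\in\cH$ has a locally absolutely continuous version, and \eqref{gal} gives
\[
\frac12\frac d{ds}\|g_b\|^2=-\e(g_b-g_b^p,g_b)-2\sum_{b'}(g_b,c_{b'}^\rho g_{b'}).
\]
The sum converges absolutely, because $\sum_{b'}|\Pi c^\rho_{b'}g_{b'}|\in\mathcal V$. If $b'\not\sim b$, then $\nabla_{b'}g_b=\nabla_bg_{b'}$, since $g$ is a gradient. Consequently
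\[
4(g_b,c^\rho_{b'}g_{b'})=(\nabla_bg_b,c^\rho_{b'}\nabla_{b'}g_{b'})=(\nabla_{b'}g_b,c^\rho_{b'}\nabla_bg_{b'})\ge0,
\]
and these terms may be dropped. Since $\|c_{b'}^\rho g_{b'}\|^2\le(c_{b'}^\rho g_{b'},g_{b'})$, Lemma \ref{L:mem} applies with
\[
Y=\|g_b\|^2,\qquad\cD=\sum_{b'\sim b}(c^\rho_{b'}g_{b'},g_{b'})+\e^2|p|^2 .
\]
Taking expectations, we get $\|g\|_\cG^2\le C(\mathcal E+\e^2|p|^2)$, with $C$ independent of $M$ and $\rho$. As $|p|=|[g]|\le C\|g\|_\cG$, it follows that
\begin{equation}\label{galb}
\|g\|_\cG\le C|p|,\qquad|p|^2\le C\big(p\cdot[c^\rho g]+\e^2|p|^2\big).
\end{equation}

\emph{Passage to the limit.} The field $g$ satisfies \eqref{closed}. For $|A|\le M$ it satisfies \eqref{geq} with the additional term $-\e(g_b-g_b^p)$. The maps $g\mapsto g_b(\cdot,A)$ and $g\mapsto(c_b^\rho g_b)(\cdot,A)$ are bounded from $\cG$ into $L^1(\Omega\times I)$ for bounded intervals $I$. So any weak limit point in $\cG$, as $M\to\infty$, has slope $p$ and satisfies \eqref{closed} and \eqref{geq}. By Lemma \ref{L:pot} it is a solution. By \eqref{galb} it satisfies $\|g\|_\cG\le C|p|$ and $\lambda|p|^2\le p\cdot D(\rho)p$.

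Next, \eqref{energy} gives $2|D(\rho)p|^2\le\sum_i\E\|c_i^\rho g_i\|^2\le2p\cdot D(\rho)p$, whence $|D(\rho)p|\le|p|$. Finally, let $\rho_k\to\rho$. The corresponding solutions are bounded in $\cG$, and $c^{\rho_k}\to c^\rho$ in norm, uniformly in $\omega$. Hence every weak limit point solves the cell problem at $\rho$. Uniqueness yields $D(\rho_k)\to D(\rho)$. \qed

\subsection{Uniqueness for the hydrodynamic equation}
Put $\bar D(\rho)=\int_0^\rho D$. Then \eqref{pde} reads $\partial_tu=\sum_{i,k}\partial_i\partial_k\bar D_{ik}(u)$, so only the symmetric part $B$ of $D$ matters. The following lemma belongs to the $L^1$ theory of anisotropic diffusion (cf.\ \cite{CP}). We include a short proof by Kruzhkov's doubling of variables.

\begin{lem}\label{L:uniq}
Weak solutions of \eqref{pde} are determined by their initial data.
\end{lem}

\begin{proof}
Let $u$ and $\tilde u$ be weak solutions, evaluated at $(y,t)$ and $(y',t)$ respectively. Let $\vartheta\ge0$ be a smooth kernel on $\T^d$. Let $\psi_\delta$ be smooth convex approximations of $|\cdot|$, with $\psi_\delta''$ supported in $[-\delta,\delta]$ and of integral $2$. Set
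\[
I(t)=\iint\psi_\delta(u-\tilde u)\,\vartheta(y-y')\,dy\,dy' .
\]
Differentiate $I$, use $\nabla_y\vartheta=-\nabla_{y'}\vartheta$, and integrate by parts in the terms containing $\nabla\vartheta$. This gives
\[
I'=-\iint\psi_\delta''(u-\tilde u)\,\vartheta\,\Big[B(u)\nabla u\cdot\nabla u+B(\tilde u)\nabla\tilde u\cdot\nabla\tilde u-\big(B(u)+B(\tilde u)\big)\nabla u\cdot\nabla\tilde u\Big].
\]
Let $S=B^{1/2}$, and define the matrices
\[
E(v,v')=B(v)+B(v')-2S(v')S(v),\qquad E^\delta(v,v')=\int_0^v\!\!\int_0^{v'}\psi_\delta''(w-w')E(w,w')\,dw'dw .
\]
Since $|S(u)\nabla u-S(\tilde u)\nabla\tilde u|^2\ge0$, we obtain
\[
I'\le\iint\psi_\delta''(u-\tilde u)\,\vartheta\,E(u,\tilde u)\nabla u\cdot\nabla\tilde u=-\sum_{i,k}\iint E^\delta_{ik}(u,\tilde u)\,\partial_i\partial_k\vartheta(y-y').
\]
As $E$ is continuous and vanishes on the diagonal, $E^\delta\to0$ uniformly. Let $\delta\to0$, and then let $\vartheta$ tend to the Dirac mass. We find $\|u(t)-\tilde u(t)\|_{L^1}\le\|u(0)-\tilde u(0)\|_{L^1}$.
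\end{proof}

\section{Uniform estimates and convergence}\label{S:est}

We first choose $\Omega_0$. Let $\mathcal Z\subset C_c^\infty(\R)$ be countable, dense, and closed under differentiation. For bounded $\beta$ on $\Omega$ and $\zeta\in\mathcal Z$, put $\beta_\zeta=\int\zeta(s)\,\beta\circ\theta_{0,s}\,ds$. Fix a countable family $\mathcal A$ of bounded measurable functions on $\Omega$ such that
\begin{itemize}
\item $\mathcal A$ generates $\mathcal F$ up to null sets, and contains $1$, all $c_i(\cdot,\eta)$ and all $\min\{W_i^{-1},k\}$, $k\in\mathbb N$;
\item $\mathcal A$ is closed under products, spatial shifts and the maps $\beta\mapsto\beta_\zeta$.
\end{itemize}
Let $\Omega_0$ be the set on which \eqref{erg} holds for all $\beta\in\mathcal A$ and for the $W_i^{-1}$, and on which $\sigma_b(s)<\infty$ for all $b$ and a.e.\ $s$.

Fix $\omega\in\Omega_0$ and $0\le t_0<t_1$. In this section and the next, the process starts at time $t_0$ from an \emph{arbitrary} law. Integrals in $t$ are over $(t_0,t_1)$ unless stated otherwise, and $a_b$, $c_b$, $W_b$ are evaluated at $s=N^2t$.

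Let $f_t$ be the density of $\eta^N(t)$ with respect to the uniform measure $\nu$, so that $\partial_tf=N^2Lf$. Put
\[
\Ent_t=\int f_t\log f_t\,d\nu\in[0,N^d\log2],\qquad Y_b=\int K(f,f^b)\,d\nu\le2,\qquad K(v,w)=\frac{(v-w)^2}{v+w},
\]
with $K(0,0)=0$. By the Cauchy--Schwarz inequality, every function $F$ satisfies
\begin{equation}\label{cs}
\big|\bE[\nabla_bF]\big|\le\int|F|\,|\nabla_bf|\,d\nu\le Y_b^{1/2}\,\bE\big[F^2+(F^b)^2\big]^{1/2}.
\end{equation}

\begin{lem}[Uniform estimates]\label{L:bdd}
For $t_0\le t'<t''\le t_1$,
\begin{equation}\label{ent}
N^2\int_{t'}^{t''}\sum_ba_bY_b\,dt\le\Ent_{t'}-\Ent_{t''}.
\end{equation}
Moreover, for large $N$,
\begin{equation}\label{wbd}
N^{2-d}\int\sum_bW_bY_b\,dt\le C,\qquad N^{1-d}\int\sum_bY_b^{1/2}\,dt\le C .
\end{equation}
\end{lem}

\begin{proof}
Replacing $f$ by $(1-\e)f+\e$ and letting $\e\to0$ at the end, we may assume $f>0$. We work in the time $s=N^2t$. The entropy decreases at the rate $\frac12\sum_b\int c_b\nabla_bf\,\nabla_b\log f\,d\nu$. Since $(v-w)\log(v/w)\ge2K(v,w)$, we get \eqref{ent}.

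Let $K_1$ and $K_2$ be the partial derivatives of $K$, evaluated at $(f,f^b)$. Then $\frac d{ds}Y_b=\sum_{b'}I_{b'}$, where
\[
I_{b'}=\int\Big(K_1\,c_{b'}\nabla_{b'}f+K_2\,(c_{b'}\nabla_{b'}f)^b\Big)d\nu=2\int K_1\,c_{b'}\nabla_{b'}f\,d\nu .
\]
If $b'\not\sim b$, then $(c_{b'}\nabla_{b'}f)^b=c_{b'}\nabla_{b'}(f^b)$. The convexity of $K$ then gives
\[
I_{b'}\le\int c_{b'}\nabla_{b'}K(f,f^b)\,d\nu=0 .
\]
For $b'\sim b$ we use $|K_1|\le3|f-f^b|/(f+f^b)$ and the elementary inequality $v+w\le4v+4K(v,w)$. They imply $\int K_1^2(f+f^{b'})\,d\nu\le36(Y_b+Y_{b'})$. By (A2) and \eqref{cs},
\[
I_{b'}\le12\kappa\,a_{b'}Y_{b'}^{1/2}(Y_b+Y_{b'})^{1/2}.
\]
Thus Lemma \ref{L:mem} applies to $Y_b$ with $\cD_b=\sum_{b'\sim b}a_{b'}Y_{b'}$, provided that $s-\sigma_b(s)\ge s_0:=N^2t_0$. Otherwise we use $Y_b\le2$ and $\sigma_b(s)\ge\max\{1,s-s_0\}$. In both cases
\[
\sigma_b(s)^{-\alpha}Y_b(s)\le C\int_{s_0}^s\mathsf k(s-s')\cD_b(s')\,ds'+2\,\mathsf k(s-s_0).
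\]
Integrate in $s$, sum over $b$ and use \eqref{ent}. This gives the first bound in \eqref{wbd}. The second follows from the first, the Cauchy--Schwarz inequality and \eqref{erg} for $W_i^{-1}$.
\end{proof}

Let $\mathcal M$ be the compact space of nonnegative measures on $\T^d$ of mass at most one, with the weak topology.

\begin{lem}[Tightness]\label{L:tight}
The laws of $\pi^N$ are tight in the Skorokhod space of $\mathcal M$-valued paths on $[t_0,t_1]$. Under any limit $Q$, the paths are continuous and $\pi_t=u(y,t)\,dy$ with $0\le u\le1$. Moreover, $t\mapsto\langle\pi_t,G\rangle$ has bounded variation $Q$-a.s.\ for every smooth $G$.
\end{lem}

\begin{proof}
Put $X_t=\langle\pi_t^N,G\rangle$, and let $h$ be $1$-Lipschitz. Then $|\nabla_bh(X)|\le CN^{-d-1}$ and
\[
\frac d{dt}\bE h(X_t)=-\frac{N^2}2\sum_b\int c_b\,\nabla_bh(X)\,\nabla_bf\,d\nu .
\]
By \eqref{cs} and \eqref{ent},
\begin{equation}\label{incr}
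|\bE h(X_{t''})-\bE h(X_{t'})|\le C(t''-t')^{1/2}\big(N^{-d}(\Ent_{t'}-\Ent_{t''})\big)^{1/2}.
\end{equation}
Start from any configuration at any time $t'$ and take $h=|\cdot-X_{t'}|$. We get $\bE|X_{t''}-X_{t'}|\le C(t''-t')^{1/2}$. The strong Markov property and Aldous' criterion (see \cite[Chapter 4]{KL}) yield tightness. Limits are continuous because the jumps of $X$ tend to zero, and $0\le u\le1$ by the exclusion rule.

For the last assertion, condition on the value $k$ of $\lfloor NX_{t'}\rfloor$. There are at most $CN$ such values. Apply \eqref{incr} to each conditional law, with $h=|\cdot-k/N|$. The average of the conditional entropies is at most $\Ent_{t'}+\log(CN)$ at time $t'$. By convexity, it is at least $\Ent_{t''}$ at time $t''$. Hence
\[
\bE|X_{t''}-X_{t'}|\le\frac2N+C(t''-t')^{1/2}\big(N^{-d}(\Ent_{t'}-\Ent_{t''}+\log(CN))\big)^{1/2}.
\]
Sum over a fixed partition of $[t_0,t_1]$, use the Cauchy--Schwarz inequality, and let $N\to\infty$. The expected variation along the partition is bounded under $Q$ by a constant independent of the partition. Monotone convergence along dyadic partitions completes the proof.
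\end{proof}

Fix a subsequence along which the laws converge to $Q$. If $\Theta$ is continuous on $\T^d\times[t_0,t_1]\times\mathcal M$, then $\bE\,\Theta(y,t,\pi_t^N)$ converges uniformly in $(y,t)$, since the limit paths are continuous. So for $\beta\in\mathcal A$ or $\beta=W_i^{-1}$, \eqref{erg} gives
\begin{equation}\label{dec}
\int N^{-d}\sum_x\beta(\theta_{x,N^2t}\omega)\,\bE\,\Theta(\tfrac xN,t,\pi_t^N)\,dt\to\E[\beta]\;E_Q\iint\Theta(y,t,\pi_t)\,dy\,dt .
\end{equation}
Define a measure $\mu$ in the macroscopic variables $(y,t,\rho)$, and a measure $\M$ in all variables, by
\[
\int h\,d\mu=E_Q\iint h(y,t,u(y,t))\,dy\,dt,\qquad\M=\mu(dy\,dt\,d\rho)\,\P(d\omega')\,\nu_\rho(d\eta).
\]
The measure $\M$ is invariant under exchanges and under simultaneous spatial shifts of $(\omega',\eta)$.

Our test functions form the algebra $\mathcal T$ spanned by the products $G(y,t)\beta(\omega')F(\eta)$, with $G$ continuous, $\beta\in\mathcal A$ and $F$ local. For $\phi\in\mathcal T$ put
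\[
\mathcal I_N(\phi)=\int N^{-d}\sum_{x\in\T_N^d}\bE\,\phi\big(\tfrac xN,t,\theta_{x,N^2t}\omega,\tau_x\eta^N(t)\big)\,dt .
\]
Below, $\iota_\e$ is a smooth even mollifier supported in the ball of radius $\e$.

\begin{lem}[Local equilibrium]\label{L:le}
For $\phi\in\mathcal T$ we have $\mathcal I_N(\phi)\to\int\phi\,d\M$. The same holds for $W_i^{-1}\phi$.
\end{lem}

\begin{proof}
We may take $\phi=G\beta F$ with $F=\eta_{x_1}\cdots\eta_{x_n}$ and distinct $x_k$. The function $(\iota_\e*\pi^N)(x/N)^n$ is a combination of the products $\eta_{x+z_1}\cdots\eta_{x+z_n}$, $|z_k|\le\e N$, with nonnegative weights of total $1+o(1)$. Tuples for which $x_1,\dots,x_n,z_1,\dots,z_n$ are not distinct have total weight $o(1)$.

For any other tuple, the product is obtained from $F(\tau_x\eta)$ by $n$ transpositions of sites. Each of them is a composition of at most $C\e N$ exchanges across bonds. The two expectations thus differ by at most the sum of $\int|\nabla_bf|\,d\nu\le(2Y_b)^{1/2}$ over these bonds. After averaging in $x$ and integrating in $t$, the error is at most $C\e$ by \eqref{wbd}. Now apply \eqref{dec} with $\Theta=G\,(\iota_\e*\pi)^n$, and let $\e\to0$.

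For the second assertion, replace $W_i^{-1}$ by $\min\{W_i^{-1},k\}$. By \eqref{erg}, the limit superior of the error is at most $C\,\E(W_i^{-1}-k)_+$, which tends to zero as $k\to\infty$.
\end{proof}

\begin{lem}[Energy estimate]\label{L:en}
We have $E_Q\iint|\nabla u|^2\,dy\,dt<\infty$.
\end{lem}

\begin{proof}
Put $\Theta(y,\pi)=\partial_i(\iota_\e*\iota_\e*\pi)(y)$ and
\[
S_N=\int N^{1-d}\sum_x\bE\big[\Theta(\tfrac xN,\pi_t^N)\,(\eta_{x+e_i}-\eta_x)\big]\,dt .
\]
Summation by parts shows that $S_N\to S:=E_Q\iint|\partial_i(\iota_\e*u)|^2$. For $b=(x,i)$, the expression in brackets equals $\nabla_b(\Theta\eta_x)+O(N^{-d-1})$. Hence \eqref{cs}, \eqref{wbd} and \eqref{dec} with $\beta=W_i^{-1}$ give
\[
S\le C\Big(E_Q\iint\Theta^2\Big)^{1/2}\le CS^{1/2},
\]
with $C$ independent of $\e$. Let $\e\to0$.
\end{proof}

\section{Proof of the main result}\label{S:pf}

We keep the setting of Section \ref{S:est}. The next three lemmas correspond to the two-scale compactness of gradients, the derivation of the cell problem and the relation between correctors in \cite[Section 5]{AO}.

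\begin{lem}[Two-scale convergence of gradients]\label{L:ts}
Along a further subsequence, there are $\xi_i\in L^2(W_i\,d\M)\subset L^1(\M)$ such that
\begin{equation}\label{ts}
N\,\mathcal I_N(\nabla_b\phi)\to\int\phi\,\xi_b\,d\M
\end{equation}
for all $\phi\in\mathcal T$ and all bonds $b=(z,i)$ of $\Z^d$. Here $\xi_b$ is $\xi_i$ evaluated at $(\theta_{z,0}\omega',\tau_z\eta)$.
\end{lem}

\begin{proof}
First let $b=(0,i)$. By \eqref{cs} and \eqref{wbd},
\[
|N\mathcal I_N(\nabla_b\phi)|^2\le C\,\mathcal I_N\big(W_i^{-1}(\phi^2+(\phi^b)^2)\big)\le C\sup|\phi|^2 .
\]
Since $\mathcal T$ is separable for the supremum norm, these functionals converge along a subsequence. By Lemma \ref{L:le}, the limit is bounded by $C(\int W_i^{-1}\phi^2\,d\M)^{1/2}$. The Riesz representation theorem provides $\xi_i$.

For $b=(z,i)$, change the summation index from $x$ to $x+z$. This shifts the argument of the continuous factors by $z/N$, which causes an error $o(1)$ by the bound above. It also affects the terms with $x$ at bounded distance from the boundary of $\{0,\dots,N-1\}^d$. By \eqref{cs} and \eqref{wbd}, their contribution is at most $C(\int N^{-d}\sum W_{b'}^{-1}dt)^{1/2}$, where the sum is over bonds at bounded distance from that boundary. This tends to zero by \eqref{erg}.
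\end{proof}

Define two vector fields in $L^1(\mu)$, the slope $p$ and the flux $J$, by
\[
p_i(y,t,\rho)=\E\langle\eta_0\,\xi_i\rangle_\rho,\qquad J_i(y,t,\rho)=\E\langle c_i\,\eta_0\,\xi_i\rangle_\rho .
\]

\begin{lem}[Identification of the flux]\label{L:id}
We have $J=D(\rho)p$, $\mu$-almost everywhere.
\end{lem}

\begin{proof}
To localize in $\rho$, take $h\in C^1([0,1])$ and let $h_\ell$ be $h$ evaluated at the mean of $\eta$ over a cube of side $\ell$. We place the cube at distance at least $2$ from the finitely many fixed bonds and supports that occur in each step. As $\ell\to\infty$, $h_\ell\to h(\rho)$ boundedly and in $\M$-measure.

\emph{Step 1: the limit is closed.} Let $(F_b)$ be a finite family of local functions with $\sum_b\nabla_bF_b=0$. Apply \eqref{ts} to $G\beta h_\ell F_b$, sum over $b$, and let $\ell\to\infty$. We obtain $\int G\beta h(\rho)\sum_bF_b\xi_b\,d\M=0$ for all $G$, $\beta$ and $h$. Therefore
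\begin{equation}\label{cl}
\sum_b\langle F_b\,\xi_b\rangle_\rho=0\qquad\mu\otimes\P\text{-a.e.}
\end{equation}
These families form a vector space of countable dimension, so the null set can be chosen independently of the family.

A single function $F_b=F+F^b$ shows that $\xi_b(\eta^b)=-\xi_b(\eta)$. In particular $\xi=0$ when $\rho\in\{0,1\}$, and there is nothing more to prove in that case. For $0<\rho<1$ put $g_i=\hat\xi_i$. Then $g\in\cG$ for $\mu$-a.e.\ such $(y,t,\rho)$. Along a closed path of sets we have $\sum_k\nabla_{b_k}\Psi_{A_{k-1}}=0$, so \eqref{cl} gives \eqref{closed}.

\emph{Step 2: the equation.} Fix a bond $b$ and a local function $\psi$, and put $F=\nabla_b\psi$. Let $G\in C_c^1((0,1)^d\times(t_0,t_1))$, $\beta\in\mathcal A$ and $\zeta\in\mathcal Z$. Apply the Kolmogorov equation to
\[
N^{-d-1}\sum_xG(\tfrac xN,t)\,\beta_\zeta(\theta_{x,N^2t}\omega)\,(Fh_\ell)(\tau_x\eta).
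\]
The term containing $\partial_tG$ is $O(1/N)$, and $\frac d{ds}\beta_\zeta\circ\theta_{0,s}=-\beta_{\zeta'}\circ\theta_{0,s}$. Hence
\[
N\,\mathcal I_N\Big(-G\beta_{\zeta'}\nabla_b(\psi h_\ell)+G\beta_\zeta\sum_{b'}c_{b'}\nabla_{b'}(Fh_\ell)\Big)\to0 ,
\]
where $c_{b'}=c_{b'}(0,\eta)$ is evaluated in the environment $\omega'$.

If $b'$ meets the support of $F$, its term equals $\nabla_{b'}(c_{b'}Fh_\ell)$. The only other nonzero terms come from the $O(\ell^{d-1})$ bonds that leave the cube. They equal $-\frac12\nabla_{b'}(c_{b'}F\,\nabla_{b'}h_\ell)$, and $|\nabla_{b'}h_\ell|\le C\ell^{-d}$. By \eqref{ts} they contribute $O(1/\ell)$ in total. Letting $N\to\infty$ and then $\ell\to\infty$, we find that $\mu$-a.e.
\[
\E[\beta_{\zeta'}U]=\E[\beta_\zeta U_1],\qquad U=\langle\psi\,\xi_b\rangle_\rho,\quad U_1=\sum_{b'}\langle c_{b'}\,\xi_{b'}\,\nabla_b\psi\rangle_\rho .
\]
In the last sum, bonds which do not meet the support of $F$ contribute zero by antisymmetry. Since $\beta$ and $\zeta$ are arbitrary, $\frac d{ds}U(\theta_{0,s}\omega')=U_1(\theta_{0,s}\omega')$ in $\cD'(\R)$, almost surely. By linearity this holds for all local $\psi$ simultaneously. The choice $\psi=\Psi_A$ gives \eqref{geq}.

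By Lemma \ref{L:pot}, $g$ solves the cell problem at density $\rho$. Since $\langle\xi_i\rangle_\rho=\langle c_i\xi_i\rangle_\rho=0$, we have $[g]=p/\sqrt\chi$ and $[c^\rho g]=J/\sqrt\chi$. Theorem \ref{T:cell} now yields $J=D(\rho)p$.
\end{proof}

\begin{lem}[Chain rule]\label{L:chain}
Let $h\in C([0,1])$ and $\bar h(\rho)=\int_0^\rho h$. Then for smooth $G=G(y)$,
\[
\int G\,h(\rho)\,p_i\,d\mu=-\int\partial_iG\;\bar h(\rho)\,d\mu .
\]
\end{lem}

\begin{proof}
For $0\le k\le\ell$ put
\[
F_k=\bar h\Big(\frac1\ell\sum_{0\le l\le\ell,\ l\ne k}\eta_{le_i}\Big),\qquad b_k=(ke_i,i).
\]
Then $F_0=F_\ell\circ\tau_{e_i}$ and $F_k-F_{k+1}=\nabla_{b_k}F_{k+1}$. We compute the limit of $N\mathcal I_N(G(F_0-F_\ell))$ in two ways: by summation by parts and Lemma \ref{L:le}, and by telescoping and \eqref{ts}. This gives
\[
-\int\partial_iG\,F_\ell\,d\M=\sum_{k=0}^{\ell-1}\int G\,F_{k+1}\,\xi_{b_k}\,d\M .
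\]
Let $v_k=\ell^{-1}\sum\eta_{le_i}$, where the sum is over $0\le l\le\ell$ with $l\ne k,k+1$. Then
\[
F_{k+1}=\bar h(v_k)+\ell^{-1}\eta_{ke_i}h_k,\qquad h_k=\ell\big(\bar h(v_k+1/\ell)-\bar h(v_k)\big).
\]
The term $\bar h(v_k)$ is invariant under the exchange across $b_k$, so it is orthogonal to $\xi_{b_k}$. The functions $h_k$ are bounded and converge to $h(\rho)$ in $\M$-measure, uniformly in $k$. By shift invariance, the right-hand side tends to $\int Gh(\rho)\eta_0\xi_i\,d\M$ as $\ell\to\infty$. On the left, $F_\ell\to\bar h(\rho)$ boundedly and in measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $G\in C^\infty(\T^d)$. For a limit path $\pi_t=u(y,t)\,dy$ put
\[
Z_t=\langle\pi_t,G\rangle-\int_{t_0}^t\!\!\int_{\T^d}\sum_{i,k}\bar D_{ik}(u)\,\partial_i\partial_kG\,dy\,dt' .
\]
We first show that, for every sequence of laws at time $t_0$ and every limit $Q$,
\begin{equation}\label{mean}
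E_Q[Z_{t_1}-Z_{t_0}]=0 .
\end{equation}
For $b=(x,i)$ we have
\[
c_b\nabla_b\langle\pi^N,G\rangle=-N^{-d}\big(G(\tfrac{x+e_i}N)-G(\tfrac xN)\big)\nabla_b(c_b\eta_x).
\]
The Kolmogorov equation, together with \eqref{cs} and \eqref{wbd}, therefore gives
\[
\bE\langle\pi^N_{t_1}-\pi^N_{t_0},G\rangle=-\sum_iN\,\mathcal I_N\big(\nabla_{(0,i)}(\partial_iG\;c_i\,\eta_0)\big)+o(1).
\]
By Lemmas \ref{L:ts}, \ref{L:id} and \ref{L:chain}, the right-hand side converges along a subsequence to
\[
-\int\nabla G\cdot J\,d\mu=-\int\nabla G\cdot D(\rho)p\,d\mu=\int\sum_{i,k}\bar D_{ik}(\rho)\,\partial_i\partial_kG\,d\mu .
\]
This proves \eqref{mean}.

Now start the process at time $0$ as in the theorem. Let $Q$ be a limit of its laws on $[0,T]$, and define $Z$ with the time integral starting from $0$. Take $0\le t_0<t_1\le T$, and let $\Gamma$ be a continuous function, with values in $[1,2]$, of the empirical measures at finitely many times not exceeding $t_0$. Weight the law of the process by $\Gamma/\bE\Gamma$. By the Markov property, the weighted process has the same generator after time $t_0$. Its laws converge to $\Gamma Q/E_Q\Gamma$. Thus \eqref{mean} applies to it and gives
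\[
E_Q\big[\Gamma\,(Z_{t_1}-Z_{t_0})\big]=0 .
\]
Hence $Z$ is a bounded continuous martingale under $Q$. By Lemma \ref{L:tight} it has bounded variation, so it is constant.

We use this for a countable dense set of functions $G$. Together with Lemma \ref{L:en}, it shows that $Q$ is concentrated on weak solutions of \eqref{pde} with initial datum $u^0$. In particular, such a solution exists. It is unique by Lemma \ref{L:uniq}. So the whole sequence converges in law to a deterministic continuous path, and therefore it converges uniformly in time, in probability.
\end{proof}

\section{Proof of Proposition \ref{P:D}}\label{S:D}

We first prove (i). The operator $c_b^0$ is multiplication by $c_b(s,1_A)$, and $c_b^1$ is multiplication by $c_b(s,1-1_A)$. Thus sets of different cardinalities are not coupled. By uniqueness, the solution is supported on singletons. For a singleton contained in $b$, the two factors equal $c_b(s,\mathbf 0)$ and $c_b(s,\mathbf 1)$ by (A1). This gives (i).

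We turn to (ii). Suppose that $w$ does not depend on time. Then $\sigma_1=3/w$ and $W_1\le w$, so the field
\[
g_1=\frac{1_{\{0\}}-1_{\{1\}}}{w\,\E[1/w]}
\]
belongs to $\cG$. It has slope $1$, and it is the gradient of a time-independent function supported on singletons. For $0<\rho<1$, the flux $c_1^\rho g_1$ is the Fourier--Walsh transform of a constant multiple of
\[
(1+\eta_{-1}+\eta_2)(\eta_0-\eta_1)=F-F\circ\tau_1,\qquad F=\eta_0+\eta_{-1}\eta_0+\eta_0\eta_1-\eta_{-1}\eta_1 .
\]
Hence $\sum_bc_b^\rho g_b$ telescopes to zero, and $g$ is the solution. Evaluating the flux at $\{0\}$ gives $D(\rho)=(1+2\rho)/(3\,\E[1/w])$. The values at $\rho=0,1$ follow by continuity.

The alternating schedule is realized on $\Omega=\R/2\Z$ by $\theta_{x,s}\omega=\omega+x+s$ and $w=1_{[0,1)}$. By (i), we have to solve the one-particle problem for the conductances $kw$, with $k=1/3$ and $k=1$. For $g(\omega)=g_1(\omega,\{0\})$ and $j=kwg$ it reads
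\[
g'(\omega)=j(\omega+1)-2j(\omega)+j(\omega-1),\qquad\E[g]=1 .
\]
Put $g_*=2/(1+e^{-2k})$. The solution is $g=g_*e^{-2k\omega}$ on $[0,1]$ and $g=2-g_*e^{-2k(\omega-1)}$ on $[1,2]$. Therefore
\[
\E[j]=\tfrac14g_*(1-e^{-2k})=\tfrac12\tanh k .
\]
Finally, $\tanh1<3\tanh\frac13$ by strict concavity, so $D(1)\neq3D(0)$. \qed

\appendix
\section{A Poincar\'e inequality on cells}

We use the notation of the proof of Proposition \ref{P:dc}.

\begin{lem}\label{L:poi}
Inequality \eqref{poi} holds with a constant depending only on $d$ and $n$.
\end{lem}

\begin{proof}
Let $P=I\times\cC$. We first show that every function $v$ on $\cC$, with mean $\bar v$, satisfies
\begin{equation}\label{poix}
\fint_\cC|v-\bar v|\le C\ell\fint_\cC\sum_b|\nabla_bv| ,
\end{equation}
where $b$ runs over the bonds contained in a cube of the tiling.

For $x,z$ in the same cube, let $A^{xz}$ be the image of $A$ under the transposition of $x$ and $z$. Join $x$ to $z$ by the path which adjusts one coordinate after another. The transposition is a composition of exchanges along this path, each bond being used at most twice. Each exchange permutes $\cC$, and each bond lies on at most $C\ell^{d+1}$ paths. Hence
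\begin{equation}\label{path}
\sum_{A\in\cC}\sum_{x,z}|v(A^{xz})-v(A)|\le C\ell^{d+1}\sum_{A\in\cC}\sum_b|\nabla_bv(A)| .
\end{equation}

Let $A$ and $A'$ be independent and uniform in $\cC$. Inside each cube, match the points of $A\setminus A'$ with those of $A'\setminus A$ uniformly at random. Transform $A$ into $A'$ by moving these points one at a time, in random order. There are at most $n$ moves. The construction is invariant under permutations of the sites inside each cube. So, given that a certain move occurs and takes place in a certain cube, the triple (current set, point moved, target site) is uniformly distributed. If the cube contains $k$ points, the number of such triples is $|\cC|\,k(\ell^d-k)\ge|\cC|\ell^d/2$. It follows that the mean of $|v(A)-v(A')|$ is at most $C\ell^{-d}|\cC|^{-1}$ times the left-hand side of \eqref{path}. This proves \eqref{poix}.

For the time variable, let $\varphi(x)$ be $\ell^{-1}$ times the distance from $x$ to the complement of its cube. Put $\psi(A)=\prod_{x\in A}\varphi(x)$ for $A\in\cC$, and $\psi=0$ otherwise. Then $0\le\psi\le1$ and $|\nabla_b\psi|\le1/\ell$ for all bonds $b$. Moreover, $\fint_\cC\psi\ge1/C$. For bounded $\ell$ this follows from $\psi\ge\ell^{-n}$. For large $\ell$, a fixed proportion of the sets in $\cC$ have $\varphi\ge1/4$ at all their points.

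The weighted mean $\Phi_*(s)=\sum_A\psi(A)\Phi(s,A)/\sum_A\psi(A)$ satisfies
\[
|\Phi_*'(s)|=\frac{\big|\sum_{b,A}j_b(s,A)\nabla_b\psi(A)\big|}{2\sum_A\psi(A)}\le\frac C\ell\fint_\cC|j|(s,\cdot).
\]
Since $|I|=\ell^2$, the oscillation of $\Phi_*$ on $I$ is at most $C\ell\fint_P|j|$. By \eqref{poix} and the bounds on $\psi$, we also have $\fint_\cC|\Phi(s,\cdot)-\Phi_*(s)|\le C\ell\fint_\cC|g|(s,\cdot)$. These two estimates give \eqref{poi}.
\end{proof}

\end{document}
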